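\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title[Round points without blowup]{Round points for the locally constrained Willmore flow without blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCoy and Wheeler proved that the gradient flow of the Willmore energy plus
$\lambda_1$ times area plus $\lambda_2$ times volume, where $\lambda_1>0$ and
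$\lambda_2\ge0$, contracts surfaces of positive volume and energy near $4\pi$
to round points in finite time. We give a short proof which needs no localised
estimates, no blowup and no classification of Willmore surfaces. The area
decreases at a definite rate, the Willmore deficit decays faster than every
power of the area, and one global energy inequality passes this decay to all
derivatives of curvature. The argument also gives an energy threshold
independent of $\lambda_1$ and $\lambda_2$, a sharp bound for the extinction
time, and a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Sigma\to\R^3$ be a smooth immersion of a closed oriented surface, with
unit normal $\nu$, mean curvature $H$ and area measure $\mu$. The locally
constrained Willmore functional is
\[
\SW_{\lambda_1,\lambda_2}(f)=\frac14\int_\Sigma H^2\,d\mu
 +\lambda_1\mu(\Sigma)+\lambda_2\Vol(f),
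\qquad
\Vol(f)=-\frac13\int_\Sigma\IP{f}{\nu}\,d\mu .
\]
It is the case of vanishing spontaneous curvature in Helfrich's model of lipid
membranes \cite{He}. Writing $A^o$ for the tracefree second fundamental form,
its gradient flow is
\begin{equation}
\partial_tf=-F\nu,\qquad F=\BW-2\lambda_1H-2\lambda_2,\qquad
\BW=\Delta H+H|A^o|^2 .
\tag{CW}\label{CW}
\end{equation}
We take local existence as known \cite{KN,MM}.

\begin{thm}\label{Tlocal}
Every smooth immersion $f_0$ of a closed oriented surface is the initial value
of a smooth solution $f_t$, $t\in[0,T)$, of \eqref{CW} with $T\in(0,\infty]$
maximal.
\end{thm}

A round sphere stays round under \eqref{CW}, and its radius obeys
$r'=-4\lambda_1/r-2\lambda_2$. For $\lambda_1>0$ and $\lambda_2\ge0$ it
therefore disappears in finite time. McCoy and Wheeler \cite[Theorem 1.4]{MW}
showed that surfaces of almost minimal energy also shrink to round points in
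finite time. We prove their theorem in the following form, where
$r=(\mu(\Sigma)/4\pi)^{1/2}$ is the area radius of $f_t$.

\begin{thm}\label{Tmain}
There is an absolute constant $\varepsilon>0$ with the following property. Let
$f_t$, $t\in[0,T)$, be a maximal solution of \eqref{CW} with
\begin{equation}\label{Eass}
\lambda_1>0,\qquad\lambda_2\ge0,\qquad\Vol(f_0)>0,\qquad
\SW_{\lambda_1,\lambda_2}(f_0)<4\pi+\varepsilon .
\end{equation}
Then every $f_t$ is an embedding,
\begin{equation}\label{Etime}
T\le\frac{\SW_{\lambda_1,\lambda_2}(f_0)-4\pi}{32\pi\lambda_1^2}
 <\frac{\SW_{\lambda_1,\lambda_2}(f_0)}{4\pi\lambda_1^2}+1,
\end{equation}
and $f_t$ shrinks to a round point. More precisely, $r^2/(T-t)\to8\lambda_1$ as
$t\to T$, and there are a point $x_0\in\R^3$ and a diffeomorphism $\omega$ from
$\Sigma$ to the unit sphere $\Sph^2$ such that
\[
\Big\lVert\frac{f_t-x_0}{r}-\omega\Big\rVert_{C^k(\Sigma)}=O\big((T-t)^N\big)
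\qquad\text{for all }k,N\ge0.
\]
\end{thm}

In \cite{MW} the threshold $\varepsilon$ depends on $\lambda_1$ and
$\lambda_2$, the bound for $T$ is the last expression in \eqref{Etime}, and no
rate is given. The first inequality in \eqref{Etime} is an equality for round
spheres when $\lambda_2=0$.

The proof in \cite{MW} follows the work of Kuwert and Sch\"atzle
\cite{KS01,KS02} on the Willmore flow. Localised energy estimates give a
lifespan theorem and interior estimates, a compactness theorem produces a
blowup, and a gap theorem identifies it. Blatt \cite{B1} found a short scaling
proof that $T<\infty$, and obtained subconvergence to a round point for spheres
of energy below $8\pi$, a range which we do not treat. His proof of roundness
uses the blowup of \cite{MW}, removability of point singularities, and Bryant's
classification of Willmore spheres. For $\lambda_1=0$ he passed from
subconvergence to convergence in \cite{B2}, by combining the estimates of
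\cite{MW} with the rigidity theorem of De Lellis and M\"uller \cite{DM}.
Recently Blatt and Schlierf \cite{BS} replaced localised energy estimates for
the Willmore flow by maximal regularity in isothermal charts, again in order to
construct blowups.

Our observation is that under \eqref{Eass} there is nothing to localise. A
surface whose deficit $\delta^2=\int H^2d\mu-16\pi$ is small has second
fundamental form $L^2$-close to $r^{-1}g$, so $r$ is the only length scale in
the problem. The area decreases at rate at least $32\pi\lambda_1$, which bounds
$T$. The surface shrinks on the time scale $r^2$, but the fourth order term
rounds it on the much shorter time scale $r^4$. As a result $\delta$ is smaller
than every power of $r$. The error terms in the global energy estimates have
the form $\delta^2r^{-N}$, so they stay bounded up to time $T$ without any
rescaling, and convergence follows by integrating in time.

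Apart from Theorem \ref{Tlocal}, we quote only classical facts about a fixed
surface: the Michael--Simon inequality, Simon's monotonicity identity and
diameter bound, Hamilton's interpolation inequalities, and textbook geometry
and topology. The integral estimates are global forms of computations in
\cite{H82,KS01,KS02,MW}.

Section 2 fixes notation and lists these facts. Section 3 shows that fast decay
of $\delta$ implies fast decay of all derivatives of curvature. Section 4
establishes the decay and proves Theorem \ref{Tmain}. Appendix A contains a
short proof of the one rigidity statement we need, so that the argument does
not depend on the deep theorems from which that statement is known to follow.

\section{Preliminaries}

We write $g$ for the induced metric, $A_{ij}=\IP{\partial_{ij}f}{\nu}$ for the
second fundamental form, $H=g^{ij}A_{ij}$ and $A^o=A-\frac12Hg$. Integrals are
over $\Sigma$ with respect to $\mu$ unless indicated otherwise, and
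$\vn{\cdot}_p$ is the $L^p(\mu)$ norm. The letters $c,C$ denote positive
absolute constants, and $C_m$ depends only on $m$. We set
\[
a=\mu(\Sigma)=4\pi r^2,\qquad \delta^2=\int H^2-16\pi,\qquad
U=A-r^{-1}g,\qquad M=\vn{A}_\infty .
\]
Note that $|U|^2=|A^o|^2+\frac12(H-2/r)^2$ and that $\nabla U=\nabla A$.

The Codazzi equations give $\nabla H=2\operatorname{div}A^o$, so
$|\nabla H|^2\le8|\nabla A^o|^2$. Simons' identity reads
$\Delta A^o=(\nabla^2H)^o+(\frac12H^2-|A^o|^2)A^o$. Integrating it against
$A^o$ gives
\begin{equation}\label{Esimons}
2\vn{\nabla A^o}_2^2+\vn{HA^o}_2^2=\vn{\nabla H}_2^2+2\vn{A^o}_4^4 .
\end{equation}
The Michael--Simon inequality \cite{MS} states that for Lipschitz functions $u$
\begin{equation}\label{EMS}
\vn{u}_2\le C\int\big(|\nabla u|+|Hu|\big).
\end{equation}
Hamilton's inequalities \cite[Corollaries 12.6 and 12.7]{H82} state that for
any tensor field $\Phi$ and $1\le i\le k$
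\begin{align}
\vn{\nabla^i\Phi}_{2k/i}&\le C_k\vn{\Phi}_\infty^{1-i/k}\vn{\nabla^k\Phi}_2^{i/k},
\label{EH1}\\
\vn{\nabla^i\Phi}_{2}&\le C_k\vn{\Phi}_2^{1-i/k}\vn{\nabla^k\Phi}_2^{i/k}.
\label{EH2}
\end{align}

From Simon \cite[\S1]{Si} we take the bound $\diam f(\Sigma)\le Cr\vn{H}_2$ for
connected $\Sigma$, and the identity
\begin{equation}\label{Emono}
\int\Big(H+4\frac{\IP{f-y}{\nu}}{|f-y|^2}\Big)^2=\int H^2-16\pi\,\#f^{-1}(y),
\qquad y\in\R^3 .
\end{equation}
(The integrand on the left is $H^2+8\Delta\log|f-y|$.) By \eqref{Emono}, every
component of $\Sigma$ has $\int H^2\ge16\pi$, so $\delta\ge0$ is well defined.
Moreover, if $\delta^2<16\pi$ then $\Sigma$ is connected and $f$ is an
embedding, as in Li and Yau \cite{LY}. In that case $f(\Sigma)$ bounds a domain
$\Omega$ and $\Vol(f)=\pm|\Omega|$, with the positive sign when $\nu$ points
inward.

\begin{defn}
An immersion is \emph{almost round} if $\Vol(f)>0$ and $\delta\le\delta_0$.
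Here $\delta_0<1$ is a positive absolute constant, which we shall decrease
finitely many times.
\end{defn}

\begin{prop}\label{Prigid}
Let $f$ be almost round and let $x_*$ be the centroid of $\Omega$. Then
$\Sigma$ is a sphere, $\delta^2=2\vn{A^o}_2^2$, and
\[
\vn{U}_2\le C\delta,\qquad
B_{(1-C\delta)r}(x_*)\subset\Omega\subset B_{(1+C\delta)r}(x_*).
\]
In particular $cr^3\le\Vol(f)\le Cr^3$ and $\int H>0$.
\end{prop}

This is essentially known: the estimates go back to \cite{DM}, and the genus is
zero by \cite{MN}. A direct proof is given in Appendix A.

Finally we record the standard variation formulae. If $\partial_tf=-F\nu$, then
\begin{gather}
\partial_tg=2FA,\qquad \partial_t\nu=df(\nabla F),\qquad
\partial_tA_{ij}=-\nabla_i\nabla_jF+FA_i^kA_{kj},\label{Eevo}\\
a'=\int HF,\qquad \Vol'=\int F,\qquad (\delta^2)'=-2\int F\,\BW .\label{Evar}
\end{gather}
Along \eqref{CW} the excess energy
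\[
\SE=\SW_{\lambda_1,\lambda_2}-4\pi=\tfrac14\delta^2+\lambda_1a+\lambda_2\Vol
\]
therefore satisfies $\SE'=-\frac12\int F^2\le0$.

\section{Parabolic regularity}

For a function $u$ on $[0,T)$ we write $u=O(r^\infty)$ if $u/r^N$ is bounded on
$[0,T)$ for every $N\ge0$. The bounds may depend on $N$ and on the solution.
The notation does not presuppose that $r\to0$.

\begin{thm}\label{Treg}
Let $f_t$, $t\in[0,T)$, be an almost round solution of \eqref{CW} with
$T<\infty$ and $\lambda_1,\lambda_2\ge0$. Suppose that $r$ is non-increasing,
that $\lambda_1r^2+\lambda_2r^3\le1$, and that $\delta=O(r^\infty)$. Then
$\vn{\nabla^mU}_\infty=O(r^\infty)$ for every $m\ge0$.
\end{thm}

Put $I_m=\vn{\nabla^mU}_2^2$. Thus $I_0\le C\delta^2$, and
$I_m=\vn{\nabla^mA}_2^2$ for $m\ge1$. We need an energy inequality and a
Sobolev inequality (compare \cite[\S4]{KS02}).

\begin{lem}\label{Lenergy}
In the setting of Theorem \ref{Treg}, for every $m\ge1$,
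\[
I_m'+I_{m+2}\le C_m\,\delta^2M^{2m+4}.
\]
\end{lem}

\begin{proof}
As usual, $*$ denotes a linear combination of metric contractions, and $P_j^k$
denotes a sum of terms $\nabla^{i_1}A*\dots*\nabla^{i_j}A$ with
$i_1+\dots+i_j=k$. By \eqref{Eevo} the connection varies by
$\nabla F*A+F*\nabla A$, so
\[
\partial_t\nabla^mA=-\nabla^{m+2}F
 +\sum_{i+j+k=m}\nabla^iF*\nabla^jA*\nabla^kA .
\]
Commuting two derivatives produces a factor $A*A$, and
$\nabla^2H=\Delta A+P_3^0$ by Simons' identity. Hence
$\nabla^{m+2}\Delta H=\nabla^p\nabla^q\nabla_q\nabla_p\nabla^mA+P_3^{m+2}$.
Differentiating $I_m$ and integrating by parts twice, we find
\begin{align*}
I_m'+2I_{m+2}&=\int\big(P_3^{m+2}+\lambda_1P_1^{m+2}\big)*\nabla^mA\\
&\quad+\int\big(P_5^m+\lambda_1P_3^m+\lambda_2P_2^m\big)*\nabla^mA .
\end{align*}
The variation of the metric and of the measure contributes terms of these same
types. In the first integral we integrate by parts once in each term containing
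$\nabla^{m+2}A$, after which no factor has order above $m+1$.

By H\"older's inequality and \eqref{EH1}, a term of $P_j^{2k}$ whose factors
have order at most $k$ has integral at most $C_kM^{j-2}I_k$ in absolute value
(here $j\le6$). Also $aM^2\ge\frac12\int H^2\ge8\pi$, so $M\ge1/r$, and
therefore $\lambda_1\le M^2$ and $\lambda_2\le M^3$. Using \eqref{EH2} for $U$
and then Young's inequality, we obtain
\begin{align*}
I_m'+2I_{m+2}&\le C_m\big(M^2I_{m+1}+M^4I_m\big)\\
&\le C_m\Big(M^2I_0^{\frac1{m+2}}I_{m+2}^{\frac{m+1}{m+2}}
   +M^4I_0^{\frac2{m+2}}I_{m+2}^{\frac{m}{m+2}}\Big)
\le I_{m+2}+C_mM^{2m+4}I_0 .\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{Lsup}
Every tensor field $\Phi$ on a closed immersed surface satisfies
\[
\vn{\Phi}_\infty\le C\big(M\vn{\Phi}_2+M^{-1}\vn{\nabla^2\Phi}_2\big).
\]
\end{lem}

\begin{proof}
Scale so that $M=1$. Each point of $\Sigma$ then has a neighbourhood which is a
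graph of slope at most $1$ over a disc of radius $c$ in its tangent plane.
Morrey's inequality for $|\Phi|$ on this disc gives
$\vn{\Phi}_\infty\le C(\vn{\Phi}_2+\vn{\nabla\Phi}_4)$. By \eqref{EH1},
$\vn{\nabla\Phi}_4^2\le C\vn{\Phi}_\infty\vn{\nabla^2\Phi}_2$, and Young's
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Treg}]
Lemma \ref{Lsup} for $\Phi=U$ gives
\[
M\le\sqrt2\,r^{-1}+\vn{U}_\infty\le\sqrt2\,r^{-1}+C\delta M+CM^{-1}I_2^{1/2}.
\]
For small $\delta_0$ the middle term is absorbed, and it follows that
\begin{equation}\label{EM}
M^4\le C\big(r^{-4}+I_2\big).
\end{equation}
Since $I_2^2\le CI_0I_4\le C\delta^2I_4$ by \eqref{EH2}, Lemma \ref{Lenergy}
with $m=2$ yields
\[
I_2'+I_4\le C\delta^2M^8\le C\delta^2r^{-8}+C\delta^4I_4 .
\]
For small $\delta_0$ the last term is absorbed too. As $\delta^2r^{-8}$ is
bounded and $T<\infty$, we conclude that $I_2$ is bounded. By \eqref{EM}, so is
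$rM$.

The right hand side in Lemma \ref{Lenergy} is now bounded for every $m\ge1$,
and hence so is $I_m$. By \eqref{EH2},
$I_m\le C_m(I_0I_{2m})^{1/2}=O(r^\infty)$. It remains to apply Lemma \ref{Lsup}
to $\nabla^mU$, recalling that $M$ is comparable to $1/r$.
\end{proof}

\section{Asymptotic behaviour}

We now verify the hypotheses of Theorem \ref{Treg}. Only the area and the
deficit need to be followed in time. Both of their derivatives are controlled
by the single quantity $D=\vn{\nabla A^o}_2^2$, through the next lemma. It is
an elementary global substitute for the estimates of \cite[\S2]{KS01}. The use
of \eqref{Esimons} to compute $\int H\BW$ is taken from \cite{KS01,MW}.

\begin{lem}\label{Lcoercive}
Every almost round immersion satisfies
\[
-2D\le\int H\BW\le0,\qquad \delta^2\le Cr^2D,\qquad
\Big|\int\BW\Big|\le CrD,\qquad D\le Cr^2\vn{\BW}_2^2 .
\]
\end{lem}

\begin{proof}
Scale so that $r=1$, and let $Q$ be the common value of the two sides of
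\eqref{Esimons}. Then $\vn{\nabla U}_2^2=D+\frac12\vn{\nabla H}_2^2\le Q$.
Apply \eqref{EMS} to $u=|U||A^o|$ and use $\vn{A^o}_2\le\vn{U}_2\le C\delta$:
\[
\vn{A^o}_4^2\le\vn{u}_2
\le C\int\big(|\nabla U||A^o|+|U||\nabla A^o|+|U||HA^o|\big)
\le C\delta\sqrt Q .
\]
For small $\delta_0$, \eqref{Esimons} now gives
$2D\le Q\le2\vn{\nabla H}_2^2\le16D$ and $\vn{A^o}_4^4\le D$. The first claim
follows, because
\[
\int H\BW=\vn{HA^o}_2^2-\vn{\nabla H}_2^2=2\vn{A^o}_4^4-2D .
\]
Next, \eqref{EMS} applied to $|A^o|$ gives
$\delta=\sqrt2\vn{A^o}_2\le C\sqrt Q$, which is the second claim. The third
follows from $|\int\BW|=|\int H|A^o|^2|\le\vn{HA^o}_2\vn{A^o}_2\le CQ$.
Finally, since $|H-2|\le\sqrt2|U|$,
\begin{align*}
\tfrac12Q\le\vn{\nabla H}_2^2&=-\int(H-2)\BW+\int(H-2)H|A^o|^2\\
&\le C\delta\vn{\BW}_2+\sqrt2\vn{u}_2\vn{HA^o}_2
\le C\delta\vn{\BW}_2+C\delta Q .
\end{align*}
Absorbing the last term leaves
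$Q\le C\delta\vn{\BW}_2\le C\sqrt Q\,\vn{\BW}_2$, which is the fourth claim.
\end{proof}

From now on $f_t$ is a maximal solution of \eqref{CW} satisfying \eqref{Eass},
with $4\varepsilon\le\delta_0^2$.

\begin{prop}\label{Pfinite}
Every $f_t$ is almost round, $a'\le-32\pi\lambda_1$, and \eqref{Etime} holds.
\end{prop}

\begin{proof}
Embeddedness is preserved as in \cite{MW,B1}. At any time when $\Vol\ge0$ we
have $\delta^2\le4\SE<4\varepsilon$, so $f_t$ is an embedding and $\Vol\ne0$.
By continuity $\Vol$ stays positive, and $f_t$ stays almost round. Now
\eqref{Evar} gives
\begin{equation}\label{Earea}
a'=\int H\BW-2\lambda_1\int H^2-2\lambda_2\int H\le-32\pi\lambda_1,
\end{equation}
by Lemma \ref{Lcoercive} and Proposition \ref{Prigid}. Hence
$32\pi\lambda_1T\le a(0)\le\SE(0)/\lambda_1$.
\end{proof}

Since $\Vol$ is comparable to $r^3$, we also have
\begin{equation}\label{Ecomp}
c\,\SE\le\delta^2+\lambda_1r^2+\lambda_2r^3\le C\SE .
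\end{equation}

\begin{prop}\label{Pdecay}
If $\varepsilon$ is small enough, then $\delta=O(r^\infty)$.
\end{prop}

\begin{proof}
By \eqref{Evar}, \eqref{Earea}, Lemma \ref{Lcoercive} and \eqref{Ecomp},
\begin{align*}
a\,(\delta^2)'&=a\Big(-2\vn{\BW}_2^2+4\lambda_1\int H\BW+4\lambda_2\int\BW\Big)
 \le-cD+C\lambda_2r^3D\le-(c-C\SE)D,\\
-\delta^2a'&\le\delta^2\big(2D+C\lambda_1+C\lambda_2r\big)
 \le C\big(\delta^2+\lambda_1r^2+\lambda_2r^3\big)D\le C\SE D .
\end{align*}
So there is an absolute constant $c_1>0$ such that, for every $N\ge1$,
\begin{equation}\label{Ekey}
\Big(\frac{\delta^2}{a^N}\Big)'=\frac{a\,(\delta^2)'-N\delta^2a'}{a^{N+1}}\le0
\qquad\text{whenever }N\SE\le c_1 .
\end{equation}
If $a$ is bounded away from zero, there is nothing to prove. Otherwise $a\to0$
as $t\to T$. Take $\varepsilon\le c_1$. Then \eqref{Ekey} with $N=1$ shows that
$\delta\to0$, and so $\SE\to0$ by \eqref{Ecomp}. Thus for each $N$ the quotient
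$\delta^2/a^N$ is eventually non-increasing, and hence bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Embeddedness and \eqref{Etime} are contained in Proposition \ref{Pfinite}. Call
a time-dependent tensor field $\Phi$, possibly with values in $\R^3$,
\emph{negligible} if $\vn{\nabla^m\Phi}_\infty=O(r^\infty)$ for every $m\ge0$.
For small $\varepsilon$, Propositions \ref{Pfinite} and \ref{Pdecay} and
\eqref{Ecomp} give the hypotheses of Theorem \ref{Treg}, so $U$ is negligible.
It follows that a negligible field remains so when multiplied by $A$, $df$,
$\nu$ or any power of $r$.

In particular $H-2/r$ and $F+4\lambda_1/r+2\lambda_2$ are negligible. Since
$8\pi rr'=\int HF$, we get
\begin{equation}\label{Er}
r'=-4\lambda_1/r-2\lambda_2+O(r^\infty),
\end{equation}
and so $F-r'$ is negligible. Introduce the normalised metric
$\tilde g=r^{-2}g$ and the map $z=f+r\nu$, which for a round sphere is its
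centre. By \eqref{Eevo} and $d\nu=-df\circ A$, the following fields are all
negligible:
\begin{align*}
\partial_t\tilde g&=2r^{-2}FU+2r^{-3}(F-r')g, &
\partial_t\nu&=df(\nabla F),\\
\partial_tz&=(r'-F)\nu+r\,df(\nabla F), &
dz&=-r\,df\circ U .
\end{align*}

We pass to a fixed background metric as in \cite[\S14]{H82}. Since
$|\partial_t\tilde g|_{\tilde g}$ is bounded and $T<\infty$, the metrics
$\tilde g$ are uniformly equivalent and converge uniformly to a positive
definite $\tilde g_T$. Let $\bar\nabla$ be the connection at $t=0$ and let
$\Gamma=\nabla-\bar\nabla$. As $\nabla$ is also the connection of $\tilde g$,
the tensor $\partial_t\Gamma$ is negligible. If $\bar\nabla^i\Gamma$ is bounded
for all $i<k$, then every negligible field is $O(r^\infty)$ in $C^k(\Sigma)$.
Applying this to $\partial_t\Gamma$ and integrating in time bounds
$\bar\nabla^k\Gamma$. By induction, negligible fields are $O(r^\infty)$ in
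every $C^k(\Sigma)$.

Now integrate $\partial_t\nu$ and $\partial_tz$ over $[t,T)$. Because $r$ is
decreasing, there are smooth maps $\nu_T$ and $z_T$ with
\begin{equation}\label{Econv}
\vn{\nu-\nu_T}_{C^k(\Sigma)}+\vn{z-z_T}_{C^k(\Sigma)}=O(r^\infty)
\quad\text{for every }k,
\end{equation}
where the left hand side tends to zero as $t\to T$. Let $r_T=\lim_{t\to T}r$.
Then $f_t=z-r\nu$ converges smoothly to a map with induced metric
$r_T^2\tilde g_T$. If $r_T>0$, this map would be an immersion, and Theorem
\ref{Tlocal} would continue the flow beyond $T$. Hence $r_T=0$, and \eqref{Er}
gives $r^2/(T-t)\to8\lambda_1$.

Since $dz$ is negligible and $r\to0$, the map $z_T$ is a constant $x_0$. By
\eqref{Econv},
\[
\frac{f_t-x_0}{r}=-\nu+\frac{z-x_0}{r}=-\nu_T+O(r^\infty)
\qquad\text{in every }C^k(\Sigma).
\]
The limit $\omega=-\nu_T$ takes values in $\Sph^2$ and induces the metric
$\tilde g_T$. It is therefore a covering map, and hence a diffeomorphism.
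\end{proof}

\appendix
\section{Proof of the rigidity statement}

The idea of deriving the De Lellis--M\"uller estimate from \eqref{Emono} is due
to Lamm and Sch\"atzle \cite{LS}, who work in any codimension. In $\R^3$ we can
shorten the argument by integrating the base point $y$ against the normal. To
find the genus we use a potential whose critical points have been studied for
nearly spherical bodies by O'Hara \cite{OH}.

\begin{proof}[Proof of Proposition \ref{Prigid}]
Identify $\Sigma$ with $\partial\Omega$, and normalise so that $r=1$ and
$x_*=0$. Simon's diameter bound gives $|x|\le C$ on $\Sigma$. For $y\in\R^3$
define a function on $\Sigma$ by
\[
e_y(x)=H(x)|x-y|^2+4\IP{x-y}{\nu(x)} .
\]
Then \eqref{Emono} implies
\begin{equation}\label{Ee}
\vn{e_y}_2\le C\delta\qquad\text{for every }y\in\Sigma .
\end{equation}
At points where $\Sigma$ touches a supporting plane we have $A\ge0$, and hence
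$H\ge0$ and $0\le\det A\le H^2/4$. The Gauss image of these points is all of
$\Sph^2$. Thus $\int H_+^2\ge16\pi$, and the negative part of $H$ satisfies
$\vn{H_-}_2\le\delta$.

\smallskip\noindent\emph{Step 1: the volume.}
Fix $y\in\Sigma$. We have $\int e_y=\int H|x-y|^2-12|\Omega|$, and so
$\int|H||x-y|^2\le12|\Omega|+C\delta$. Integrating
$\Delta|x-y|^2=4+2H\IP{x-y}{\nu}$ over $\Sigma$ gives
$\int H\IP{x-y}{\nu}=-8\pi$. By the Cauchy--Schwarz inequality,
\[
64\pi^2\le\int|H|\cdot\int|H||x-y|^2\le C\big(|\Omega|+\delta\big).
\]
Hence $|\Omega|\ge c$ for small $\delta_0$.

\smallskip\noindent\emph{Step 2: the shape and the mean curvature.}
Let $X(x)=H(x)x+2\nu(x)$, so that
\begin{equation}\label{Eexp}
e_y(x)=H(x)\big(|y|^2-|x|^2\big)+2\IP{x-y}{X(x)} .
\end{equation}
The divergence theorem in the variable $y$, together with
$\int_\Omega y\,dy=0$, gives
\[
\int_\Sigma e_y(x)\,\nu(y)\,d\mu(y)
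=-\int_\Omega\big(2H(x)y-2X(x)\big)\,dy=2|\Omega|\,X(x).
\]
Taking $L^2$ norms in $x$ and using \eqref{Ee} and Step 1, we get
$\vn{X}_2\le C\delta$. Subtracting \eqref{Eexp} for two points
$y,y'\in\Sigma$ now shows that
\[
\big||y|^2-|y'|^2\big|\,\vn{H}_2\le C\delta .
\]
Let $R=\max_\Sigma|x|$. Since $R\ge c$ by Step 1, it follows that
$R-C\delta\le|x|\le R$ on $\Sigma$. From $\big||H||x|-2\big|\le|X|$ we obtain
$\big\lVert R|H|-2\big\rVert_2\le C\delta$. As $\vn{H}_2^2=16\pi+\delta^2$ and
the constant function $2$ has squared norm $16\pi$, this forces
$|R-1|\le C\delta$. Together with $\vn{H_-}_2\le\delta$, we conclude that
\begin{equation}\label{Eshell}
\vn{H-2}_2\le C\delta,\qquad
B_{1-C\delta}(0)\subset\Omega\subset B_{1+C\delta}(0).
\end{equation}
For the first inclusion, note that the small ball misses $\Sigma$. If it lay
outside $\Omega$, we would have $|\Omega|\le C\delta$, contrary to Step 1.

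\smallskip\noindent\emph{Step 3: the topology.}
The function
\[
\phi(y)=\int_{\R^3\setminus\Omega}|x-y|^{-6}\,dx,\qquad y\in\Omega,
\]
is smooth, and by Fatou's lemma it tends to infinity at $\partial\Omega$. The
inversion $w=(x-y)/|x-y|^2$ has Jacobian $|x-y|^{-6}$. It carries
$\R^3\setminus\overline\Omega$ onto $\Omega_y\setminus\{0\}$, where $\Omega_y$
is the domain bounded by the inverted surface. Differentiating under the
integral and then changing variables gives
\[
D\phi(y)=6\int_{\Omega_y}w\,dw,\qquad
D^2\phi(y)=\int_{\Omega_y}\big(48\,w\otimes w-6|w|^2\,\mathrm{Id}\big)\,dw .
\]
The Willmore energy is invariant under this inversion, so Steps 1 and 2 apply
to $\partial\Omega_y$ with the same $\delta$. If $y$ is a critical point of
$\phi$, then $\Omega_y$ has centroid $0$. By \eqref{Eshell} it then lies
between the balls $B_{(1\pm C\delta)\rho}(0)$ for some $\rho>0$, and so
\[
\big|D^2\phi(y)-8\pi\rho^5\,\mathrm{Id}\big|\le C\delta\rho^5 .
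\]
For small $\delta_0$, every critical point of $\phi$ is thus a nondegenerate
minimum. The sublevel sets of $\phi$ are compact, so by Morse theory
\cite[Theorem 3.5]{Mi} the domain $\Omega$ has the homotopy type of a discrete
set. Being connected, it is contractible. Hence
$\chi(\Sigma)=2\chi(\Omega)=2$.

\smallskip
The Gauss--Bonnet theorem now gives
$\vn{A^o}_2^2=\frac12\int H^2-8\pi=\frac12\delta^2$. With \eqref{Eshell} this
yields $\vn{U}_2\le C\delta$. The volume bounds and $\int H\ge8\pi-C\delta>0$
also follow from \eqref{Eshell}.
\end{proof}

\end{document}
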